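\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exple}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\ct}{\mathcal T}
\newcommand{\cg}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\ca}{\mathcal A}
\newcommand{\bm}{\mathbf m}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Card}{\mathrm{Card}\,}
\newcommand{\Hm}{H_{\mathrm{max}}}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}

\begin{document}

\title[Record trees]{A Sparre Andersen theorem for Galton-Watson and L\'evy trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

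\begin{abstract}
The records of a random walk indexed by a Galton-Watson tree form a new
tree. We prove that, if the steps are symmetric and have no atom, the
distribution of this record tree does not depend on the steps, and we
compute it for every offspring distribution. The probability of survival
in a half-line and the number of absorbed particles are distribution-free
as well. All these quantities are given by an equal-area rule, which also
holds for a large class of dependent steps. Using the Galton-Watson
sub-trees of the L\'evy tree, we then treat any symmetric L\'evy process,
other than compound Poisson, indexed by a (sub)critical L\'evy tree with
branching mechanism $\psi$. Its record tree is the L\'evy tree with
branching mechanism $(2\int_0^r\psi)^{1/2}$, provided that this function
satisfies the Grey condition. Le Gall (2018) had obtained the $3/2$-stable
tree for Brownian motion indexed by the Brownian tree. For i.i.d.\ steps,
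symmetry is necessary for the exact formula, but an asymptotic version
holds for all centered steps with finite variance.
\end{abstract}

\maketitle

\section{Introduction}

Sparre Andersen \cite{sa} discovered that, for a random walk whose steps
are symmetric and have no atom, the times at which a new maximum is reached
have a distribution which does not depend on the steps. If the walk is
indexed by a Galton-Watson tree instead of the integers, its records inherit
a genealogy. They form a new Galton-Watson tree, which we call the record
tree. Keeping the records is thus an operation which preserves the branching
property, like the pruning of Aldous and Pitman \cite{ap} and Abraham and
Delmas \cite{ad}, or the sampling of leaves of Duquesne and Le Gall
\cite{dlg} and Duquesne and Winkel \cite{dw}. For pruning and sampling,
which are studied jointly by Abraham, Delmas and He \cite{adh}, the
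distribution of the new tree can be read off the branching mechanism. For
the records, one has to solve a non-linear Wiener-Hopf equation, and few
cases are known.

In the continuous setting, this operation is an instance of the
subordination of Bertoin, Le Gall and Le Jan \cite{bll}. Le Gall \cite{lg}
proved that the record tree of Brownian motion indexed by the Brownian tree
is the $3/2$-stable tree, and used it to describe the metric net of the
Brownian map. Riera and Rosales-Ortiz \cite{rr} extended the construction to
the local time of continuous Markov processes indexed by L\'evy trees. In the
discrete setting, Aurillard and Mourichoux \cite{am} considered steps in
$\{\ldots,-1,0,1\}$. They characterized the offspring distribution of the
record tree by a functional equation, noted that an explicit expression does
not seem available, and found its tail when the steps are light-tailed and
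the offspring distribution is attracted to a stable law.

We show here that the theorem of Sparre Andersen holds on trees, with an
explicit answer and without any moment assumption on the offspring or on the
steps. The basic identity is proved in Section \ref{sec:area}. We deduce the
distribution of the record tree of a branching random walk in Section
\ref{sec:record}, and that of a L\'evy process indexed by a L\'evy tree in
Section \ref{sec:levy}. Section \ref{sec:asym} deals with steps which are not
symmetric.

Let us describe the results in more detail. Consider a branching random walk
started from one particle at $0$, whose offspring distribution has generating
function $f$ and extinction probability $q$. Assume that the steps are i.i.d.,
symmetric and without atom. Freeze the particles when they enter
$(0,+\infty)$. Let $N$ be the number of frozen particles, which is the
offspring variable of the record tree, and let $B$ be the set of the other
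particles. Corollary \ref{cor:explicit} states that, for $s\in[0,1]$:
\begin{equation}\label{eq:intro}
\E\left[s^N;\,B\text{ finite}\right]=f(\omega),
\quad\text{where}\quad
(\omega-s)^2=2\int_\omega^q\big(f(t)-t\big)\,dt
\end{equation}
and $\omega$ lies between $s$ and $q$. The steps do not appear in this
formula. For instance, on the critical geometric tree the walk stays
non-positive with probability $\mathrm e^{-1/2}$. On the infinite binary tree,
there is a ray along which it stays non-positive with probability
$1-\omega^2=0.688\ldots$, where $2\omega^3-6\omega+3=0$. The size and the
degrees of $B$ are also distribution-free, see Theorem \ref{theo:record}, and
the result extends to exchangeable sign-invariant steps on a uniform tree with
given degrees, see Corollary \ref{cor:exch}. It is false on a fixed tree
(Remark \ref{rem:fixed}), and it characterizes the symmetric distributions
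(Proposition \ref{prop:converse}).

Formula \eqref{eq:intro} is a particular case of Theorem \ref{theo:area}.
There, the particles reproduce differently on the two sides of the origin, and
the extinction probability is given by an equal-area rule. Siblings may have
dependent steps. We only need that the set made of a parent and a litter of its
children looks the same from each of its points. If every particle has exactly
one such litter, whose size has a (sub)critical generating function $g$, the
answer takes the form:
\[
\E\left[s^N\right]=s+\Big(2\int_s^1\big(g(t)-t\big)\,dt\Big)^{1/2}.
\]

We then consider a (sub)critical L\'evy tree $\ct$ with branching mechanism
$\psi$, and a symmetric L\'evy process $\xi$ indexed by $\ct$. Its record tree
is obtained by measuring the branches with the local time of $\xi$ at its
supremum. We set:
\begin{equation}\label{eq:tpsi}
\tilde\psi(r)=\Big(2\int_0^r\psi(t)\,dt\Big)^{1/2}.
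\end{equation}
According to Theorem \ref{theo:levy}, for every $\xi$ which is not compound
Poisson, the record tree is the L\'evy tree with branching mechanism
$\tilde\psi$, as soon as $1/\tilde\psi$ is integrable at infinity. Its
distribution as a measured tree does not depend on $\xi$ either. So the
$3/2$-stable tree of \cite{lg} arises for all these motions, whatever their
jumps, and not only for Brownian motion. The proof goes through the
Galton-Watson sub-trees of \cite{dlg,dw,adh}: we show that taking records
sends the sub-trees associated with $\psi$ to those associated with
$\tilde\psi$. Finally, for centered steps with finite variance and any
critical $f$, Theorem \ref{theo:asym} shows that $\E[s^N]-s$ is equivalent,
as $s$ goes to $1$, to an explicit multiple of
$(\int_s^1(f(t)-t)\,dt)^{1/2}$.

Our main tool is a non-local form of the energy integral of the equation
$u''=\psi(u)$. Such integrals have been used by Frisch and Frisch \cite{ff} to
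recover the classical theorem, by Bates, Fife, Ren and Wang \cite{bfrw} for
travelling waves of convolution equations, and by Kudekar, Richardson and
Urbanke \cite{kru} in coding theory. Conserved quantities for trees with
integer labels appear in Bouttier, Di Francesco and Guitter \cite{bdg}. On
trees, the only distribution-free laws that we know of are those which follow
directly from invariance under re-rooting, such as the uniform rank of the root
in a uniform labelled tree; see Aldous \cite{a} for the continuous analogue.

\section{Trees, walks and records}

\subsection{Notations}
A generating function is called (sub)critical if its mean is at most $1$ and it
is not the identity. If $\varphi$ is monotone, $d\varphi$ is its Stieltjes
measure and $\Delta\varphi(x)=\varphi(x+)-\varphi(x-)$.

Trees are rooted at $\emptyset$. We write $u\preccurlyeq v$ if $u$ is an
ancestor of $v$, $u\wedge v$ for the most recent common ancestor,
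$\lb\emptyset,v\rb$ for the ancestral line of $v$, and $\Hm$ for the height.
Discrete trees are endowed with the graph distance. Compact rooted trees are
compared using the Gromov-Hausdorff distance, or the Gromov-Hausdorff-Prohorov
(GHP) distance of \cite{adho} when they carry a finite measure.

\subsection{Balanced litters}
A \emph{litter} is a random finite subset $\Theta$ of $\R$, non-empty with
positive probability, such that $\P(x\in\Theta)=0$ for all $x\in\R$. We set
$K=\Card\Theta$, $g(t)=\E[t^K]$ and $\Theta^0=\Theta\cup\{0\}$. The function
$g$ is strictly increasing on $[0,1]$. We say that the litter is
\emph{balanced} if, for every non-negative measurable function $G$ of a finite
set:
\begin{equation}\label{eq:balanced}
\E\Big[\frac1{K+1}\sum_{y\in\Theta^0}G(\Theta^0-y)\Big]=\E\big[G(\Theta^0)\big].
\end{equation}

\begin{exple}\label{ex:litters}
The following litters are balanced.
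\begin{enumerate}
\item[(i)] $\Theta=\{X\}$, where $X$ is symmetric and has no atom. Here
$g(t)=t$. We refer to this as the \emph{symmetric case}.
\item[(ii)] $\Theta=\{Y_i-Y_0;\,1\le i\le K\}$, where the $Y_i$ are i.i.d.\ with
any distribution without atom, and independent of $K$.
\item[(iii)] The set of the first $K$ partial sums of a bridge with $K+1$
cyclically exchangeable increments, if these sums have no atom.
\end{enumerate}
\end{exple}

\subsection{Branching random walk and record tree}\label{sec:brw}
Let $f(t)=\sum_{k\ge0}p_kt^k$ be a generating function. We start from a particle
$\emptyset$ at position $S_\emptyset=0$. Independently of the others, each
particle $v$ draws an integer $k_v$ with distribution $(p_k)$, and $k_v$
independent copies of $\Theta$. It has a child at $S_v+y$ for each point $y$ of
each copy. The genealogical tree $T$ is a Galton-Watson tree with generating
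function $f\circ g$, and we denote by $q$ the smallest fixed point of $f\circ g$
in $[0,1]$. If $\Theta=\{X\}$, then $S$ is the usual random walk indexed by $T$.

A particle $v$ is a \emph{record} if $S_v>S_u$ for all its strict ancestors $u$.
In particular the root is a record. The \emph{record tree} $R$ is the set of
records with the genealogical order inherited from $T$. The \emph{block} of a
record $u$ is the set of $v\in T$ such that $u$ is the last record on
$\lb\emptyset,v\rb$. The block of the root is:
\[
B=\{v\in T;\ S_u\le0\text{ for all }u\preccurlyeq v\}.
\]
Let $N$ be the number of children of the root in $R$, that is the number of
particles outside $B$ whose parent is in $B$. We set:
\[
D_k=\Card\{v\in B;\ k_v=k\}
\quad\text{and}\quad
\tilde f(s)=\E\left[s^N;\,B\text{ finite}\right].
\]
We mark the root of $R$ with $D=(D_k,k\ge0)$, and every other record with the same
statistics of its own block. By the branching property and translation
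invariance, if $T$ is a.s.\ finite then $R$ is a marked Galton-Watson tree, in
which the pairs (number of children, mark) are independent copies of $(N,D)$.

\subsection{L\'evy trees and their sub-trees}\label{sec:subtrees}
A (sub)critical branching mechanism is a non-zero function of the form:
\begin{equation}\label{eq:psi}
\psi(r)=\alpha r+\beta r^2+\int_{(0,+\infty)}\left(\mathrm e^{-rx}-1+rx\right)\pi(dx),
\end{equation}
with $\alpha,\beta\ge0$ and $\int(x\wedge x^2)\,\pi(dx)<+\infty$. For $\eta>0$,
consider the (sub)critical generating function:
\[
\gamma_{\psi,\eta}(t)=t+\frac{\psi(\eta(1-t))}{\eta\psi'(\eta)},
\]
which satisfies $\gamma'_{\psi,\eta}(0)=0$. Let $\cg(\psi,\eta)$ be the following
finite real tree. One edge starts from the root. Each edge has an exponential
length with parameter $\psi'(\eta)$, and the number of edges starting from its
upper end has generating function $\gamma_{\psi,\eta}$. All these variables are
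independent.

Assume the Grey condition $\int^{+\infty}dr/\psi(r)<+\infty$. Under its excursion
measure $\N^\psi$, the L\'evy tree $\ct$ is a compact real tree which is not reduced
to its root. It carries a finite mass measure $\bm$ with full support, and
$\N^\psi[\Hm(\ct)>\varepsilon]$ is finite for all $\varepsilon>0$; see
\cite{dlg,dlg2}. Given $\ct$, consider a Poisson point measure on $\R_+\times\ct$
with intensity $dt\,\bm(dx)$. Let $P_\lambda$ be the set of leaves chosen up to time
$\lambda$, and $\tau(\lambda)$ the sub-tree spanned by $P_\lambda$ and the root. We
set $\eta=\psi^{-1}(\lambda)$ and
$\P^{\psi,\lambda}=\N^\psi[\,\cdot\,|P_\lambda\ne\varnothing]$. We shall use two
facts, see \cite[Theorem 3.2.1]{dlg} and \cite[Sections 3 and 5]{adh}.
\begin{enumerate}
\item[(F1)] We have $\N^\psi[P_\lambda\ne\varnothing]=\eta$. Under
$\P^{\psi,\lambda}$, the tree $\tau(\lambda)$ is distributed as $\cg(\psi,\eta)$, and
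$P_\lambda$ is its set of leaves.
\item[(F2)] $\N^\psi$-a.e., as $\lambda$ goes to infinity, $\tau(\lambda)$ converges to
$\ct$ for the Hausdorff distance and $\lambda^{-1}\sum_{x\in P_\lambda}\delta_x$
converges weakly to $\bm$.
\end{enumerate}

\subsection{Records of a L\'evy process indexed by a L\'evy tree}\label{sec:indexed}
Let $\xi$ be a symmetric real L\'evy process which is neither zero nor compound
Poisson. For $t>0$, the variable $\xi_t$ has no atom \cite[Theorem 27.4]{sato}, so
that $\P(\xi_t>0)=1/2$. By Rogozin's criterion, $0$ is regular for both open
half-lines. Hence $\xi$ has a continuous local time $L$ at its supremum, and $L_t>0$
for $t>0$; see \cite[Chapter VI]{b}. We normalize it by:
\[
\E\Big[\int_0^{+\infty}\mathrm e^{-t}\,dL_t\Big]=1.
\]

The tree $\tau(\lambda)$ grows by successive additions of segments. We run an
independent copy of $\xi$ along each new segment, starting from the value at its base.
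This defines $\xi$ on $\ct^\circ=\bigcup_{\lambda}\tau(\lambda)$, which contains all
the points of $\ct$ that are not leaves. For $x\in\ct^\circ$, let $L_x$ be the local
time at the supremum accumulated along $\lb\emptyset,x\rb$. Following \cite{lg}, we
consider the pseudo-distance:
\[
d^L(x,y)=L_x+L_y-2L_{x\wedge y}.
\]
The \emph{record tree} $\cR$ is the completion of the quotient of $\ct^\circ$ by
$\{d^L=0\}$. Let $\varpi$ be the projection from $\ct^\circ$ to $\cR$. We set:
\[
\cR(\lambda)=\varpi(\tau(\lambda))
\quad\text{and}\quad
\bm^{\cR(\lambda)}=\frac1\lambda\sum_{x\in P_\lambda}\delta_{\varpi(x)}.
\]
We keep the notations $\N^\psi$ and $\P^{\psi,\lambda}$ for the joint distribution of
the tree, the chosen leaves and $\xi$.

\section{The equal-area rule}\label{sec:area}

In this section the reproduction depends on the sign of the position. Let $\ca$ be the
set of power series $a(t)=\sum_ka_kt^k$ with $a_k\ge0$ and $a(1)\le1$. For $a\in\ca$,
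let $q_a$ be the smallest fixed point of $a\circ g$ in $[0,1]$, and set $r_a=g(q_a)$.
As $a\circ g$ is convex, we have:
\begin{equation}\label{eq:convex}
a(g(t))>t\ \text{ on }[0,q_a)
\quad\text{and}\quad
a(g(t))\le t\ \text{ on }[q_a,1].
\end{equation}
If $a(1)<1$, then $q_a$ is the only fixed point.

Let $a,b\in\ca$. A particle at $x$ has $k$ independent litters with probability $a_k$ if
$x\le0$, and with probability $b_k$ if $x>0$. With the remaining probability it is
declared defective. Let $\varphi(x)$ be the probability that the family started from one
particle at $x$ is finite and contains no defective particle. For a measurable function
$h$ from $\R$ to $[0,1]$, we set:
\[
Wh(x)=\E\Big[\prod_{y\in\Theta}h(x+y)\Big]
\quad\text{and}\quad
\Gamma h(x)=a(Wh(x))\ind_{\{x\le0\}}+b(Wh(x))\ind_{\{x>0\}}.
\]
The operator $\Gamma$ is non-decreasing, $\varphi$ is the increasing limit of the iterates
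$\Gamma^n0$, and $\Gamma\varphi=\varphi$. We are interested in:
\[
\omega(a,b)=W\varphi(0).
\]
If $a(1)=b(1)=1$, this is the extinction probability of the population started from one
litter born at the origin.

\begin{theo}\label{theo:area}
Let $\Theta$ be a balanced litter and $a,b\in\ca$. Then $\omega(a,b)$ is the unique number
$\omega$ between $r_a$ and $r_b$ such that:
\begin{equation}\label{eq:area}
\int_{r_a}^\omega a(t)\,dt+\int_\omega^{r_b}b(t)\,dt=\int_{q_a}^{q_b}t\,g'(t)\,dt.
\end{equation}
In particular it depends on $\Theta$ only through $g$. In the symmetric case,
\eqref{eq:area} reads:
\begin{equation}\label{eq:area-sym}
\int_{q_a}^\omega\big(a(t)-t\big)\,dt=\int_{q_b}^\omega\big(b(t)-t\big)\,dt.
\end{equation}
\end{theo}

The balance condition is used only through the next Lemma.

\begin{lem}\label{lem:energy}
Let $\Theta$ be a balanced litter. Let $h$ be a non-decreasing function from $\R$ to
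$[0,1]$, continuous except possibly at $0$. Then we have:
\[
\int_\R Wh\,dh=\int_{h(-\infty)}^{h(+\infty)}g(t)\,dt.
\]
\end{lem}

\begin{proof}
The $K+1$ functions $h(\cdot+y)$, $y\in\Theta^0$, are monotone, and no two of them have a
common discontinuity. We apply the Leibniz formula to their product, and translate the
variable by $y$ in the term indexed by $y$:
\[
h(+\infty)^{K+1}-h(-\infty)^{K+1}
=\sum_{y\in\Theta^0}\int_\R\ \prod_{y'\in\Theta^0\setminus\{y\}}h(x+y'-y)\,dh(x)
=\sum_{y\in\Theta^0}G(\Theta^0-y),
\]
where $G(A)=\int\prod_{y\in A\setminus\{0\}}h(x+y)\,dh(x)$. Divide by $K+1$ and take the
expectation. The left-hand side gives the integral of $g$. By \eqref{eq:balanced} and
Fubini's theorem, the right-hand side gives $\E[G(\Theta^0)]=\int Wh\,dh$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:area}]
A.s.\ no particle of the population started from a litter born at $0$ is located at $0$.
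So $\omega(a,b)$ is unchanged if we exchange $a$ and $b$ and replace $\Theta$ by the
balanced litter $-\Theta$. Equation \eqref{eq:area} is also unchanged by this exchange. We
may thus assume $q_a\le q_b$. By \eqref{eq:convex}, we have $a\le b$ on $[r_a,r_b]$, with
strict inequality on $(r_a,r_b)$. Hence the left-hand side of \eqref{eq:area} is strictly
decreasing in $\omega$ on $[r_a,r_b]$, and uniqueness follows.

We next check that $\varphi$ is non-decreasing with values in $[q_a,q_b]$. By
\eqref{eq:convex}, the constant function $q_b$ satisfies $\Gamma q_b\le q_b$, so that
$\varphi\le q_b$. If $m=\inf\varphi$, the equation $\Gamma\varphi=\varphi$ gives
$m\ge\min(a(g(m)),b(g(m)))$, and \eqref{eq:convex} forces $m\ge q_a$. Therefore
$\Gamma^n0\le\Gamma^nq_a\le\varphi$, and $\Gamma^nq_a$ converges to $\varphi$. Since $a\le b$
on $[r_a,r_b]$, the operator $\Gamma$ preserves the set of non-decreasing functions with
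values in $[q_a,q_b]$. This proves the claim.

Set $w=W\varphi$, which is non-decreasing with values in $[r_a,r_b]$. The function $\varphi$
has countably many discontinuities, and for fixed $x$ the set $x+\Theta$ a.s.\ avoids them.
By dominated convergence, $w$ is continuous. Since $\varphi=\Gamma\varphi$, the function
$\varphi$ is continuous except possibly at $0$.

Assume first that $a(1)<1$ and $b(1)<1$. Letting $x$ go to $-\infty$ in
$\varphi(x)=a(w(x))$, we see that $\varphi(-\infty)$ is a fixed point of $a\circ g$. So it
equals $q_a$, and $w(-\infty)=r_a$. Similarly $\varphi(+\infty)=q_b$ and $w(+\infty)=r_b$.
Lemma \ref{lem:energy} and an integration by parts give:
\[
\int_\R\varphi\,dw=q_br_b-q_ar_a-\int_{q_a}^{q_b}g(t)\,dt=\int_{q_a}^{q_b}t\,g'(t)\,dt.
\]
On the other hand, $\varphi=a(w)$ on $(-\infty,0]$ and $\varphi=b(w)$ on $(0,+\infty)$. As $w$
is continuous and monotone, the change of variable $t=w(x)$ yields:
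\[
\int_\R\varphi\,dw=\int_{r_a}^{w(0)}a(t)\,dt+\int_{w(0)}^{r_b}b(t)\,dt.
\]
This is \eqref{eq:area}.

In the general case, apply the result to $za$ and $zb$ with $z<1$. This amounts to giving the
weight $z^n$ to a family with $n$ particles. By monotone convergence, $\omega(za,zb)$, $q_{za}$
and $q_{zb}$ increase to $\omega(a,b)$, $q_a$ and $q_b$ as $z$ increases to $1$. We can then pass
to the limit in \eqref{eq:area}.
\end{proof}

\section{Distribution of the record tree}\label{sec:record}

\subsection{The offspring distribution and the blocks}
We come back to the branching random walk of Section \ref{sec:brw}. We identify $s\in[0,1]$ with
the constant element of $\ca$ equal to $s$.

\begin{theo}\label{theo:record}
Let $\Theta$ be a balanced litter and $f$ any generating function. Let $s$ and $(z_k,k\ge0)$
belong to $[0,1]$, and set $a(t)=\sum_kp_kz_kt^k$. Then we have:
\[
\E\Big[s^N\prod_{k\ge0}z_k^{D_k};\,B\text{ finite}\Big]=a\big(\omega(a,s)\big),
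\]
where $\omega(a,s)$ is given by \eqref{eq:area} with $b=s$, $q_b=s$ and $r_b=g(s)$. In particular,
$\P(B\text{ finite})$ and the distribution of $(N,D)$ on this event depend only on $f$ and $g$. If
$T$ is a.s.\ finite, the same is true of the distribution of the marked record tree $R$.
\end{theo}

\begin{proof}
In the setting of Section \ref{sec:area} with $b=s$, a particle in $(0,+\infty)$ has no child, and
it is not defective with probability $s$. A particle in $(-\infty,0]$ has $k$ litters and is not
defective with probability $p_kz_k$. So the expectation in the statement is
$\varphi(0)=a(W\varphi(0))$, and Theorem \ref{theo:area} applies. These generating functions
determine the distribution of $(N,D)$ on $\{B\text{ finite}\}$. The last assertion follows from the
description of $R$ in Section \ref{sec:brw}.
\end{proof}

\begin{cor}\label{cor:explicit}
Let $s\in[0,1]$.
\begin{enumerate}
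\item[(i)] In the symmetric case, $\tilde f(s)=f(\omega)$, where $\omega$ is the unique number
between $s$ and $q$ such that:
\begin{equation}\label{eq:sym}
(\omega-s)^2=2\int_\omega^q\big(f(t)-t\big)\,dt.
\end{equation}
\item[(ii)] If $\Theta$ is balanced and each particle has exactly one litter, then:
\[
\tilde f(s)=s\pm\Big(2\int_s^q\big(g(t)-t\big)\,dt\Big)^{1/2},
\]
with the sign $+$ if $s\le q$ and the sign $-$ otherwise.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), take $a=f$ and $b=s$ in \eqref{eq:area-sym}. For (ii), take $a(t)=t$, so that $q_a=r_a=q$
and $\tilde f(s)=\omega$. Equation \eqref{eq:area} becomes:
\[
\frac{\omega^2-q^2}2+s\big(g(s)-\omega\big)=sg(s)-q^2+\int_s^qg(t)\,dt,
\]
that is $(\omega-s)^2=2\int_s^q(g(t)-t)\,dt$. Since $\omega$ lies between $q$ and $g(s)$, the sign of
$\omega-s$ is given by \eqref{eq:convex}.
\end{proof}

\begin{exple}
Let $\Theta$ be empty with probability $1-z>0$, and equal to $\{X\}$ otherwise, with $X$ symmetric and
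without atom. Then (ii) gives $\tilde f(s)=s+(1-s)\sqrt{1-z}$. This is the theorem of Sparre Andersen: the
first ladder epoch has generating function $1-\sqrt{1-z}$.
\end{exple}

\begin{exple}
Consider the symmetric case. If $f$ is (sub)critical, taking $s=0$ in \eqref{eq:sym} gives:
\begin{equation}\label{eq:negative}
\P(S_v\le0\text{ for all }v\in T)=f(\omega),
\quad\text{where}\quad\int_\omega^1f(t)\,dt=\frac12\cdot
\end{equation}
The value is $1/2$ for the critical Poisson distribution and $\mathrm e^{-1/2}$ for the critical geometric
one. If $f$ is super-critical, taking $s=1$ shows that the walk killed in $(0,+\infty)$ survives with
probability $1-f(\omega)$, where $\omega\in[q,1]$ solves:
\[
(1-\omega)^2=2\int_q^\omega\big(t-f(t)\big)\,dt.
\]
For $f(t)=t^2$, this is $2\omega^3-6\omega+3=0$. Replacing $f(t)$ by $f(1-p+pt)$ for $p\in[0,1]$, one gets the
distribution of the ascension time of $B$ under the edge pruning of \cite{ap}, which is therefore
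distribution-free too.
\end{exple}

\subsection{Exchangeable steps}
As in the classical theory, the result has a purely combinatorial form. Let $(n_k,k\ge0)$ be such that there
exists a plane tree with $n_k$ vertices having $k$ children for all $k$, and let $n\ge1$ be its number of edges.
We say that $x\in\R^n$ is generic if $\sum_i\varepsilon_ix_i\ne0$ for all non-zero $\varepsilon\in\{-1,0,1\}^n$.

\begin{cor}\label{cor:exch}
Let $x\in\R^n$ be generic. Choose uniformly a plane tree with degrees $(n_k)$. Independently, put the steps
$\pm x_1,\ldots,\pm x_n$ on its edges, in a uniform order and with uniform signs. Then the distribution of the
marked record tree does not depend on $x$. It is thus the same for all exchangeable and sign-invariant steps which
are a.s.\ generic.
\end{cor}

\begin{proof}
Let $h(x)$ be the probability of a given marked tree. The function $h$ is invariant under permutations of the
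coordinates, and it is constant in a neighborhood of each generic point. Choose a sub-critical $f$ such that $p_k>0$
whenever $n_k>0$. The sequence of degrees of $T$ is the sum of the marks of $R$, and conditionally on this sequence $T$
is uniform. We apply Theorem \ref{theo:record} to steps distributed as $\pm X$, where $X$ has distribution $\mu$ and
the sign is independent and uniform. It gives a constant $c$ such that $\int h\,d\mu^{\otimes n}=c$ for every
probability measure $\mu$ without atom.

Let $\mu_i$ be uniform on a small interval around $x_i$. By homogeneity, we have for all
$\theta_1,\ldots,\theta_n\ge0$:
\[
\int h\,d\Big(\sum_i\theta_i\mu_i\Big)^{\otimes n}=c\,\Big(\sum_i\theta_i\Big)^n.
\]
Comparing the coefficients of $\theta_1\cdots\theta_n$, we get $n!\,h(x)=n!\,c$.
\end{proof}

\begin{rem}\label{rem:fixed}
The average over the trees cannot be removed. Take the tree made of a path of two edges from the root, followed by two
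leaves. A direct integration shows that the walk stays non-positive with probability $78/288$ for uniform steps on
$[-1,1]$, and with probability $77/288$ for steps with density $\mathrm e^{-|x|}/2$. There are two other plane trees
with the same degrees in which the root has one child. For each of them, the probabilities are $47/192$ and $71/288$
respectively. The sum over the three trees is $73/96$ in both cases.
\end{rem}

\subsection{Necessity of the symmetry}
For an ordinary random walk without atom, the formula of Sparre Andersen only requires that the walk is positive with
probability $1/2$ at every time. On trees we have the following converse.

\begin{prop}\label{prop:converse}
Let $\Theta=\{X\}$, where $X$ has no atom. If \eqref{eq:negative} holds for every (sub)critical $f$, then $X$ is
symmetric.
\end{prop}

\begin{proof}
Let $F$ be the distribution function of $X$. Take $f(t)=1-\varepsilon+\varepsilon t^k$, with $k\ge1$ and $\varepsilon$
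small. We sum over the trees according to their number $j$ of internal vertices. The left-hand side of
\eqref{eq:negative} is then $\sum_jc_j\varepsilon^j(1-\varepsilon)^{j(k-1)+1}$, where $c_j$ grows at most
exponentially, $c_0=1$, and:
\[
c_1=F(0)^k,\qquad c_2=kF(0)^{k-1}\,\E\big[F(-X)^k;\,X\le0\big].
\]
By assumption, the $c_j$ take the same values as for a symmetric distribution. Since $F(X)$ is uniform, we get
$F(0)=1/2$ and, for all $k\ge1$:
\[
\E\big[F(-X)^k;\,X\le0\big]=\int_{1/2}^1u^k\,du=\E\big[(1-F(X))^k;\,X\le0\big].
\]
Conditionally on $\{X\le0\}$, the variables $F(-X)$ and $1-F(X)$ thus have the same distribution. Both are
non-increasing functions of $X$, so they are a.s.\ equal. Consequently, the set of $x\le0$ such that $F(-x)=1-F(x)$ is
mapped by $F$ onto a dense subset of $[0,1/2]$. On $(-\infty,0]$, the function $x\mapsto F(-x)$ is monotone with values
in $[1/2,1]$. So the equality extends to all $x\le0$.
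\end{proof}

\section{The record tree of a L\'evy tree}\label{sec:levy}

We use the notations of Sections \ref{sec:subtrees} and \ref{sec:indexed}, and the function $\tilde\psi$ defined by
\eqref{eq:tpsi}.

\begin{theo}\label{theo:levy}
Let $\psi$ be a (sub)critical branching mechanism satisfying the Grey condition. Let $\xi$ be a symmetric L\'evy process
which is neither zero nor compound Poisson. Then $\tilde\psi$ is a (sub)critical branching mechanism, and the following
holds.
\begin{enumerate}
\item[(i)] Let $\lambda>0$ and $\eta=\psi^{-1}(\lambda)$. Under $\P^{\psi,\lambda}$, the tree $\cR(\lambda)$ is
distributed as $\cg(\tilde\psi,\eta)$. The distribution of $(\cR(\lambda),\bm^{\cR(\lambda)})$ does not depend on $\xi$.
\item[(ii)] Assume that $\int^{+\infty}dr/\tilde\psi(r)<+\infty$. Then $\N^\psi$-a.e., $\cR$ is compact, and $L$ and
$\varpi$ extend continuously to $\ct$. The rooted tree $\cR$ under $\N^\psi$ is distributed as $\ct$ under
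$\N^{\tilde\psi}$. The distribution of the measured tree $(\cR,\varpi_*\bm)$ does not depend on $\xi$.
\item[(iii)] If this integral diverges, then $\N^\psi[\Hm(\cR)>a]=+\infty$ for all $a>0$.
\end{enumerate}
\end{theo}

\begin{exple}
If $\psi(r)=r^\alpha$ with $\alpha\in(1,2]$, the record tree is a stable tree of index $(\alpha+1)/2$, for every $\xi$.
If $\psi(r)=2r^2$ and $\xi$ is a standard Brownian motion, then $L$ is $\sqrt2$ times the supremum of $\xi$. Dividing the
distances by $\sqrt2$, we recover the branching mechanism $\sqrt{8/3}\,r^{3/2}$ of \cite[Theorem 1]{lg}. The integral in
(ii) is the one which appears in the compact support criterion of Sheu \cite{sheu} for super-Brownian motion.
\end{exple}

Part (i) is proved in Section \ref{sec:proof-sub} and the other parts in Section \ref{sec:proof-lim}. We begin with the
approximation of the local time by a number of records.

\subsection{Records at Poisson times}
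We recall Theorem 2 of Chaumont and Doney \cite{cd}. Let $\xi$ be a L\'evy process for which $0$ is regular for
$(0,+\infty)$, with $L$ normalized as in Section \ref{sec:indexed}. Let $S^{(n)}$ be random walks such that
$(S^{(n)}_{\lfloor nt\rfloor},t\ge0)$ converges a.s.\ to $\xi$ for the Skorokhod topology. Set:
\[
a_n=\exp\Big(\sum_{k\ge1}k^{-1}\mathrm e^{-k/n}\,\P(S^{(n)}_k>0)\Big).
\]
Then the number of records of $S^{(n)}$ up to time $\lfloor nt\rfloor$, divided by $a_n$, converges to $L_t$ in probability,
uniformly on compact sets.

\begin{lem}\label{lem:poisson}
Let $\xi$ be as in Theorem \ref{theo:levy}. Let $\Pi_n$ be an independent Poisson process with rate $n$, and $A$ a finite
subset of $(0,+\infty)$. Let $\Lambda_n(t)$ be the number of records in $(0,t]$ of $\xi$ observed at the times
$\{0\}\cup\Pi_n\cup A$. Then $n^{-1/2}\Lambda_n$ converges to $L$ in probability, uniformly on compact sets.
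\end{lem}

\begin{proof}
Assume first that $A$ is empty. Write $\Pi_n=\{E_k/n,\,k\ge1\}$, where the $E_k$ are the points of a standard Poisson
process. Then $S^{(n)}_k=\xi_{E_k/n}$ is a random walk whose steps are symmetric and have no atom. So
$a_n=(1-\mathrm e^{-1/n})^{-1/2}\sim\sqrt n$. A.s., $E_{\lfloor nt\rfloor}/n$ converges to $t$ uniformly on compact sets.
Hence the discretized paths $(S^{(n)}_{\lfloor nt\rfloor},t\ge0)$ converge a.s.\ to $\xi$ for the Skorokhod topology. The
result follows from the theorem above, since $n^{-1}\Card(\Pi_n\cap(0,t])$ converges to $t$ and $L$ is continuous.

Let now $t\in A$. By time reversal and the regularity of $(-\infty,0)$, we have a.s.\ $\xi_s>\xi_t$ for some $s<t$, and thus
for all $s$ in some open sub-interval of $(0,t)$. With probability going to $1$, this interval contains a point of $\Pi_n$. On
this event, $t$ is not a record and it has no influence on the other records.
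\end{proof}

\subsection{The sub-trees}\label{sec:proof-sub}

\begin{proof}[Proof of Theorem \ref{theo:levy} (i)]
We work under $\P^{\psi,\lambda}$ and set $c=\psi'(\eta)$. Let $\Pi_n$ be a Poisson point process on $\tau(\lambda)$,
independent of $\xi$, with intensity $n$ times the length measure. Let $T_n$ be the discrete tree whose vertices are the
points of $\Pi_n$ together with the root, the branching points and the leaves of $\tau(\lambda)$.

By (F1) and the lack of memory of the exponential distribution, the edges of $T_n$ have i.i.d.\ exponential lengths with
parameter $n+c$, independent of the shape of $T_n$. This shape is a Galton-Watson tree, conditioned on its root having one
child, with generating function:
\[
f_n(t)=\frac{nt+c\gamma_{\psi,\eta}(t)}{n+c}=t+\frac{\psi(\eta(1-t))}{\eta(n+c)}\cdot
\]
The conditioning event has probability $n/(n+c)$, which goes to $1$. We may thus ignore it when we compute limits in
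distribution. The increments of $\xi$ along the edges are i.i.d., symmetric and without atom, so we are in the symmetric
case. Let $R_n$ be the record tree. We give to each record a mass equal to $1/\lambda$ times the number of leaves of $T_n$ in
its block, which is the coordinate $D_0$ of its mark. We compute the limit of $R_n$ in two ways.

\emph{Limit in probability.} For $x\in\tau(\lambda)$, let $\rho_n(x)$ be the last record of $T_n$ on $\lb\emptyset,x\rb$, and
$\Lambda_n(x)$ its height in $R_n$. The distance between $\rho_n(x)$ and $\rho_n(y)$ in $R_n$ is
$\Lambda_n(x)+\Lambda_n(y)-2\Lambda_n(x\wedge y)$. Conditionally on $\tau(\lambda)$, we apply Lemma \ref{lem:poisson} along
the ancestral line of each of the finitely many leaves. We get that:
\[
\varepsilon_n=\sup_{x\in\tau(\lambda)}\big|n^{-1/2}\Lambda_n(x)-L_x\big|
\]
goes to $0$ in probability. The correspondence $\{(\rho_n(x),\varpi(x));\,x\in\tau(\lambda)\}$ between $n^{-1/2}R_n$ and
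$\cR(\lambda)$ has distortion at most $4\varepsilon_n$. It matches the roots and the atoms of the two measures. Thus
$n^{-1/2}R_n$ converges in probability to $(\cR(\lambda),\bm^{\cR(\lambda)})$ for the GHP distance. By Theorem
\ref{theo:record}, the distribution of this limit does not depend on $\xi$.

\emph{Limit in distribution.} Let $N_n$ be the offspring variable of $R_n$, with generating function $\tilde f_n$. By
Corollary \ref{cor:explicit}, we have $\tilde f_n(s)=f_n(\omega_n)$, where $\omega_n\in[s,1]$ satisfies:
\[
\omega_n-s=\Big(2\int_{\omega_n}^1\big(f_n(t)-t\big)\,dt\Big)^{1/2}
=\frac{\tilde\psi(\eta(1-\omega_n))}{\eta\sqrt{n+c}}\cdot
\]
Hence $\omega_n$ converges to $s$. Since $f_n(t)-t=O(1/n)$ uniformly on $[0,1]$, we get for $s\in[0,1]$:
\begin{equation}\label{eq:generator}
\lim_{n\to+\infty}\sqrt n\,\big(\tilde f_n(s)-s\big)=\frac{\tilde\psi(\eta(1-s))}\eta\cdot
\end{equation}
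As $R_n$ is a.s.\ finite, we have $\E[N_n]\le1$, and thus $\P(N_n\ge2)\le\P(N_n=0)$. It follows that
$|\tilde f_n(s)-s|\le4\tilde f_n(0)=O(n^{-1/2})$ on the complex unit disk. By Vitali's theorem, the Taylor coefficients at $0$
converge in \eqref{eq:generator}. This has two consequences.

First, $(-1)^k\tilde\psi^{(k)}(\eta)\ge0$ for all $k\ge2$. Since $\eta>0$ is arbitrary, $\tilde\psi''$ is completely monotone.
We also have $\tilde\psi(0)=0$ and $\tilde\psi\ge0$, so $\tilde\psi'(0+)$ is finite and non-negative. By Bernstein's theorem,
$\tilde\psi$ is of the form \eqref{eq:psi}.

Second, $\sqrt n\,\P(N_n\ne1)$ converges to $\tilde\psi'(\eta)$, and the distribution of $N_n$ given $\{N_n\ne1\}$ converges
in total variation to the one with generating function $\gamma_{\tilde\psi,\eta}$. Let us merge the chains of vertices of $R_n$
with one child into single edges. We obtain a Galton-Watson tree with this conditional offspring distribution, whose edges have
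independent geometric lengths with parameter $\P(N_n\ne1)$. As $\cg(\tilde\psi,\eta)$ is a.s.\ finite, we deduce that
$n^{-1/2}R_n$ converges in distribution to $\cg(\tilde\psi,\eta)$. Comparing the two limits gives (i).
\end{proof}

\subsection{The whole tree}\label{sec:proof-lim}

\begin{proof}[Proof of Theorem \ref{theo:levy} (ii) and (iii)]
Assume that $\tilde\psi$ satisfies the Grey condition. By (i), and by (F1) applied to $\psi$ and to $\tilde\psi$, we have for
every non-negative measurable function $G$ which vanishes on the trivial tree:
\begin{equation}\label{eq:identity}
\N^\psi\big[G(\cR(\lambda))\big]=\eta\,\E\big[G(\cg(\tilde\psi,\eta))\big]
=\N^{\tilde\psi}\big[G\big(\tau(\tilde\psi(\eta))\big)\big].
\end{equation}
For $\delta>0$, let $C_\delta$ be the largest number of points of a tree whose mutual distances all exceed $\delta$. The trees in
the first and last terms of \eqref{eq:identity} increase with $\lambda$, and their unions are dense in $\cR$ and $\ct$
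respectively. By monotone convergence, we get for $\varepsilon>0$ and $k\ge1$:
\[
\N^\psi[\Hm(\cR)>\varepsilon]=\N^{\tilde\psi}[\Hm(\ct)>\varepsilon]<+\infty
\quad\text{and}\quad
\N^\psi[C_\delta(\cR)>k]=\N^{\tilde\psi}[C_\delta(\ct)>k].
\]
The last quantity is finite, since $C_\delta>1$ implies $\Hm>\delta/2$. It goes to $0$ as $k$ goes to infinity, since $\ct$ is
compact. So $\N^\psi$-a.e., $\cR$ is totally bounded, hence compact, and $\cR(\lambda)$ converges to $\cR$ for the Hausdorff
distance.

Take now $G$ bounded, continuous, and equal to $0$ on the trees of height at most $\varepsilon$. By (F2) and dominated convergence,
\eqref{eq:identity} gives $\N^\psi[G(\cR)]=\N^{\tilde\psi}[G(\ct)]$. Neither distribution charges the trivial tree, so they are
equal.

For $x\in\ct$, let $x_\lambda$ be its highest ancestor in $\tau(\lambda)$. The function $x\mapsto L_{x_\lambda}$ is continuous on
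$\ct$. For $x\in\ct^\circ$, the difference $L_x-L_{x_\lambda}$ is the distance from $\varpi(x)$ to $\cR(\lambda)$, so it goes to $0$
uniformly in $x$. As $\ct^\circ$ is dense, $L$ extends continuously to $\ct$, and so do $d^L$ and $\varpi$. By (F2),
$\bm^{\cR(\lambda)}$ then converges weakly to $\varpi_*\bm$. Thus $(\cR(\lambda),\bm^{\cR(\lambda)})$ converges a.e.\ to
$(\cR,\varpi_*\bm)$ for the GHP distance. The same dominated convergence argument, together with (i), shows that the distribution of
the limit does not depend on $\xi$. This proves (ii).

For (iii), set $y(a)=\eta\,\P(\Hm(\cg(\tilde\psi,\eta))>a)$. The backward equation for the extinction probability reads
$y'=-\tilde\psi(y)$ with $y(0)=\eta$, so that:
\[
\int_{y(a)}^\eta\frac{dr}{\tilde\psi(r)}=a.
\]
If $1/\tilde\psi$ is not integrable at infinity, $y(a)$ goes to infinity with $\eta$. We conclude using (i), which gives
$\N^\psi[\Hm(\cR)>a]\ge y(a)$.
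\end{proof}

\section{Steps which are not symmetric}\label{sec:asym}

By Proposition \ref{prop:converse}, the exact formula cannot hold for all i.i.d.\ steps. We show that it still gives the behavior of
$\tilde f$ at $1$. In this section each litter is a single step distributed as $X$, and $X$ may have atoms. The definitions of Section
\ref{sec:brw} are unchanged.

Let $(\Sigma_n,n\ge0)$ be the random walk with steps distributed as $X$. We assume that it oscillates. Let $Z$ be its first strict
ascending ladder height, and $\hat Z$ the absolute value of its first weak descending ladder height. Let $V$ and $\hat V$ be their
renewal measures, including the initial term $\delta_0$. We assume that:
\begin{equation}\label{eq:hyp}
\lim_{x\to+\infty}\frac{\hat V([0,x])}{V([0,x])}=c\in(0,+\infty).
\end{equation}
If $X$ is centered with variance $\sigma^2\in(0,+\infty)$, then $\E[Z]\,\E[\hat Z]=\sigma^2/2$, see \cite[Section XVIII.5]{f}. So
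\eqref{eq:hyp} holds with $c=2\E[Z]^2/\sigma^2$. It also holds for every non-zero symmetric $X$, since then $\hat V=\hat V(\{0\})\,V$.

\begin{theo}\label{theo:asym}
Assume \eqref{eq:hyp}. Let $f$ be any generating function with mean $1$, other than the identity. As $s$ increases to $1$, we have:
\[
\tilde f(s)-s\sim\Big(2c\int_s^1\big(f(t)-t\big)\,dt\Big)^{1/2}.
\]
\end{theo}

\begin{proof}
Set $\delta=1-s$, $\Phi(t)=f(1-t)-1+t$, $I=\int_0^\delta\Phi(t)\,dt$ and $Y=\tilde f(s)-s$. The function $\Phi$ is convex and increasing,
with $\Phi(0)=\Phi'(0)=0$. We have to prove that $Y^2\sim2cI$. We shall use that:
\begin{equation}\label{eq:small}
\Phi(\delta)^2=2\int_0^\delta\Phi(t)\Phi'(t)\,dt\le2\Phi'(\delta)I=o(I).
\end{equation}

For $x\ge0$, let $N(x)$ be the number of particles frozen when they first enter $(x,+\infty)$. Set $u(x)=1-\E[s^{N(x)}]$ for $x\ge0$, and
$u(x)=\delta$ for $x<0$. Since $T$ is a.s.\ finite, $u$ is right-continuous and goes to $0$ at $+\infty$. Since $f$ has mean $1$ and the
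walk oscillates, $\E[N(x)]=1$ for all $x$. For $x'>x$, the conditional mean of $N(x')$ given the particles frozen above $x$ is thus $N(x)$.
By Jensen's inequality, $u$ is non-increasing.

Set $v(x)=\E[u(x-X)]$ and $F=\Phi(v)$. The function $F$ is non-increasing and right-continuous, at most $\Phi(\delta)$, and goes to $0$ at
$+\infty$. Decomposing at the first generation gives $u=v-F$ on $[0,+\infty)$. So $y=\delta-u$ vanishes on $(-\infty,0)$ and satisfies
$y(x)=\E[y(x-X)]+F(x)$ for $x\ge0$. Let $\nu_x$ be the first time at which $\Sigma$ exceeds $x$. As $y$ is bounded and $\nu_x$ is a.s.\
finite, iterating gives $y(x)=\E[\sum_{n<\nu_x}F(x-\Sigma_n)]$. We split this sum at the last strict ascending ladder epoch up to time $n$,
and use the duality lemma \cite[Section XII.2]{f}. This yields:
\begin{equation}\label{eq:WH}
y(x)=\int_{[0,x]}h(x-t)\,V(dt),
\quad\text{with}\quad h(x)=\int F(x+t)\,\hat V(dt).
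\end{equation}
As $V(\{0\})=1$, we have $h(0)=y(0)=Y$. The function $h$ is non-increasing and right-continuous, and goes to $0$ at $+\infty$. By
\eqref{eq:WH}, the measure $dy$ is the convolution of $V$ with $Y\delta_0+dh$, where $dh$ is carried by $(0,+\infty)$. We now evaluate
$J=\int_{[0,+\infty)}F\,dy$ in two ways.

Set $\hat h(x)=\int F(x+t)\,V(dt)$ and let $\varepsilon>0$. By \eqref{eq:hyp}, there is a constant $C_\varepsilon$ such that
$|\hat V(A)-cV(A)|\le\varepsilon\hat V(A)+C_\varepsilon$ for all sets $A$ of the form $[0,t]$ or $[0,t)$. The level sets
$\{t\ge0;\,F(x+t)>r\}$ are of this form. Integrating in $r$, we get:
\[
|h-c\hat h|\le\varepsilon Y+C_\varepsilon\Phi(\delta).
\]
The expression of $dy$ gives $J=Y\hat h(0)+\int\hat h\,dh$, whereas:
\[
Yh(0)+\int h\,dh=\frac{Y^2}2+\frac12\sum_{x>0}\Delta h(x)^2.
\]
No atom of a renewal measure exceeds its atom at $0$, so $|\Delta h|\le\hat V(\{0\})\Phi(\delta)$. Since $dh$ has total variation $Y$, we
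obtain for some constant $C'_\varepsilon$:
\begin{equation}\label{eq:first}
\Big|cJ-\frac{Y^2}2\Big|\le2\varepsilon Y^2+C'_\varepsilon\Phi(\delta)Y.
\end{equation}

On $[0,+\infty)$ we have $0\le u\le v\le\delta$ and $v-u=F$. Hence $0\le F-\Phi(u)\le\Phi'(\delta)F$. Moreover, $\int\Phi(u)\,dy$ differs from
$I$ only because of the jumps of $u$, and by at most $\sum_x|\Delta\Phi(u)(x)|\,\Delta y(x)$. As $dh\le0$ and the atoms of $V$ are at most $1$,
we have $\Delta y\le Y$. Therefore:
\begin{equation}\label{eq:second}
|J-I|\le\Phi'(\delta)J+\Phi(\delta)Y.
\end{equation}

By \eqref{eq:small}, for any fixed constant $C$ we have $C\Phi(\delta)Y\le\varepsilon Y^2+o(I)$ as $\delta$ goes to $0$. Since $\Phi'(\delta)$
goes to $0$, it follows from \eqref{eq:first} and \eqref{eq:second} that:
\[
\Big|cI-\frac{Y^2}2\Big|\le(3+2c)\,\varepsilon Y^2+o(I).
\]
As $\varepsilon$ is arbitrary, we get $Y^2\sim2cI$.
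\end{proof}

\begin{rem}
Assume that $f(s)-s=(1-s)^\alpha\ell(1/(1-s))$, with $\alpha\in(1,2]$ and $\ell$ slowly varying. Let $X$ be centered with variance
$\sigma^2\in(0,+\infty)$. By Karamata's theorem, we get:
\[
\tilde f(s)-s\sim\frac{2\E[Z]}{\sigma\sqrt{\alpha+1}}\,(1-s)^{(\alpha+1)/2}\,\ell\big(1/(1-s)\big)^{1/2}.
\]
For steps in $\{\ldots,-1,0,1\}$ we have $Z=1$, and this is the estimate obtained in \cite{am} under an additional assumption on the tail of $X$.
\end{rem}

\end{document}
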